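\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Assumption}[Thm]{Assumption}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Ez}{E_{\bZ_n}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\lam}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\bes}{\hat{\beta}_n}
\newcommand{\ues}{\hat{u}_n}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\EL}{\mathrm{EL}}
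\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\diag}{diag}

\title[Unbiasedness of the predictive information criterion]
{A short proof of the asymptotic unbiasedness of the predictive
information criterion for jump diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Uehara's theorem that the threshold-based
Akaike-type criterion for ergodic jump diffusion processes is asymptotically
unbiased for the expected genuine log-likelihood. Instead of approximating the
transition density, we bound the Kullback--Leibler divergence of one transition
from both sides. Revealing the jumps gives the upper bound, and a test function
gives the matching lower bound. This argument applies to any estimator with
convergent moments, and it involves neither a threshold nor a condition on how
fast the sampling step must decrease.
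\end{abstract}

\maketitle

\section{Introduction}

Let $\bX_n=\{X_{t_k}\}_{k=0}^n$, with $t_k=kh_n$, $h_n\to0$ and
$T_n=nh_n\to\infty$, be a high-frequency sample from the $d$-dimensional
ergodic jump diffusion process
\begin{equation}\label{sde}
dX_t=a(X_t,\theta)dt+b(X_t,\sigma)dw_t+\int zN_{\lam,\theta}(dt,dz).
\end{equation}
Here $w$ is a standard Wiener process in $\R^d$, and $N_{\lam,\theta}$ is an
independent Poisson random measure with mean measure $\lam F_\theta(z)dzdt$,
where $F_\theta$ is a probability density. The parameter is
$\beta=(\sigma,\theta,\lam)$ and its true value is $\beta_0$. Our concern is the
justification of Akaike's method \cite{Aka74} for choosing among models of this
form. Criteria of this type are available for mixing processes
(\cite{UchYos01}), diffusions (\cite{Uch10}), L\'evy driven equations
(\cite{EguMas24}), and structural equation models with jumps (\cite{KusUch25}).
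The model \eqref{sde} was treated by Uehara \cite{Ueh25}.

Denote the transition density by $q_t(x,y;\beta)$, and take a copy
$\bZ_n=\{Z_{t_k}\}_{k=0}^n$ of the sample that is independent of $\bX_n$. The
quantity to be estimated is
\[
\Ez\big[l_n(\bZ_n,\bes)\big],\qquad
l_n(\bZ_n,\beta)=\sum_{k=1}^n\log q_{h_n}(Z_{t_{k-1}},Z_{t_k};\beta),
\]
where $\Ez$ integrates over $\bZ_n$ only and $\bes=\bes(\bX_n)$ is the
threshold-based quasi-maximum likelihood estimator. The main theorem of
\cite{Ueh25}, Theorem 2.15 there, says that the maximized quasi-likelihood
minus the number of parameters estimates this quantity without asymptotic bias,
up to terms evaluated at the true model. The difficulty is that $q_t$ is not
explicit. Following \cite{OgiUeh23}, the proof in \cite{Ueh25} expands
$q_{h_n}$ in the number of jumps and keeps two thresholded terms. To control
the resulting error under the logarithm and at a random parameter, it needs
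bounds on every term of the series, moments of density ratios, and parameter
derivatives of the densities up to order five.

We do not approximate $q_{h_n}$. The loss of expected log-likelihood is a sum of
one-step Kullback--Leibler divergences, and a divergence is easy to bound from
either side. It increases when the jumps are revealed, and it then splits into
an explicit Poisson term and a term for a continuous diffusion. It is also
bounded below in terms of the mean and second moment of any bounded test
function. The two bounds have the same limit. Only one parameter derivative of
a density is needed, and that density belongs to a continuous process.

The ingredients are classical. The integration by parts in Lemma \ref{weight},
and its combination with Gaussian bounds, are due to Gobet \cite{Gob01,Gob02};
Uchida \cite{Uch10} used them for information criteria. Conditioning on the
jumps appears in \cite{KohNuaTra17,OgiUeh23}. The comparison with a more
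informative experiment is in the spirit of \cite{LeCYan88} and
\cite{AitJac08}, and \eqref{dv} is an elementary form of the variational
inequality of Donsker and Varadhan \cite{DonVar75}. Besides textbook results,
we take three facts from the literature, all of which are also quoted in
\cite{Ueh25}: the ergodic theorem with moment bounds, the moment convergence of
$\bes$, and Aronson's bounds for continuous diffusions. No result proved in
\cite{Ueh25} or \cite{OgiUeh23} is used.

Section \ref{Main} contains the assumptions and statements, and Section
\ref{Appendix} contains the proofs. The criterion itself is unchanged, so for
numerical experiments we refer to \cite[Section 3]{Ueh25}.

\section{Main result}\label{Main}

It is enough to work with one correctly specified model \eqref{sde}. We use the
following notation.
\begin{itemize}
\item $S=bb^\top$, $f_\beta=\lam F_\theta$, $f_0=f_{\beta_0}$,
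$F_0=F_{\theta_0}$ and $\D_kX=X_{t_k}-X_{t_{k-1}}$. We regard $a$, $b$ and $S$
as functions of $(x,\beta)$.
\item Square brackets denote the evaluation of multilinear forms. Thus
$\p_\beta a[u]$ is a directional derivative, $A[u,v]=u^\top Av$, and
$A[u^{\otimes2}]=A[u,u]$.
\item $m=p_\sigma+p_\theta+1$ is the dimension of $\beta$, written
$\dim(\Theta)+1$ in \cite{Ueh25}. The rate matrix is
$R_n=\diag(n^{-1/2}I_{p_\sigma},T_n^{-1/2}I_{p_\theta+1})$.
\item $\KL(p\,\|\,p')=\int p\log(p/p')$ is the Kullback--Leibler divergence.
\item We write $h=h_n$ and $T=T_n$, and take $n$ so large that $h\le1\le T$.
Constants $C$ may change from one occurrence to the next. They never depend on
$n$, on the parameter or on the starting point.
\end{itemize}

\subsection{Assumptions}

\begin{Assumption}[Parameter space]\label{pspace}
$\beta_0\in\BB=\Theta_\sigma\times\Theta_\theta\times(\underline\lam,\bar\lam)$,
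where $\Theta_\sigma\subset\R^{p_\sigma}$ and
$\Theta_\theta\subset\R^{p_\theta}$ are bounded convex domains and
$0<\underline\lam<\bar\lam<\infty$.
\end{Assumption}

\begin{Assumption}[Coefficients]\label{coef}
The functions $a$ and $b$ are of class $C^5$, and their derivatives up to order
five grow at most polynomially in $x$, uniformly in $\beta$. The matrix $b$ is
invertible, and $a$, $\p_xa$, $b$, $\p_xb$ and $b^{-1}$ are bounded.
\end{Assumption}

\begin{Assumption}[Jump distribution]\label{jdist}
We have $F_\theta(z)\le Ce^{-|z|/C}$, and the set $\{F_\theta>0\}$ is the same
for all $\theta$. On this set $F_\theta(z)$ is $C^5$ in $\theta$, and
$|\p_\theta^j\log F_\theta(z)|\le C(1+|z|)^C$ for $1\le j\le5$.
\end{Assumption}

Expressions that contain $\log f_\beta$ or $1/f_\beta$ are set to zero outside
$\{F_0>0\}$.

\begin{Assumption}[Sampling]\label{sampling}
$h_n\to0$, and there is $c>0$ such that $T_n\ge n^c$ for large $n$.
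\end{Assumption}

\begin{Assumption}[Ergodicity]\label{erg}
Under $\beta_0$, $\sup_tE[|X_t|^\kappa]<\infty$ for all $\kappa>0$. There is a
probability measure $\pi_0$ such that
$n^{-1}\sum_{k=1}^ng(X_{t_{k-1}})\to\int g\,d\pi_0$ in probability whenever $g$
is $C^1$ and $g$, $\p_xg$ have polynomial growth.
\end{Assumption}

\begin{Assumption}[Truncation]\label{trunc}
The measurable functions $\vp_n:\R^d\to[0,1]$ vanish outside $\{F_0>0\}$, and
\begin{equation}\label{phi}
\int(1-\vp_n)F_0\,dz\to0.
\end{equation}
\end{Assumption}

The Fisher information is $\Gamma=\int\II(x)\pi_0(dx)$, where the symmetric
$m\times m$ matrix $\II(x)$ is defined by
\[
\II(x)[u^{\otimes2}]=\frac12\Tr\big((S^{-1}\p_\beta S[u])^2\big)
+S^{-1}\big[(\p_\beta a[u])^{\otimes2}\big]
+\int\frac{(\p_\beta f_\beta[u])^2}{f_\beta}dz
\quad\text{at }(x,\beta_0).
\]

These conditions relate to Assumptions 2.1--2.9 of \cite{Ueh25} as follows.
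\begin{itemize}
\item Assumptions \ref{pspace}--\ref{sampling} are contained in Assumptions
2.2--2.6 there. In particular, the bound on $\p_\theta\log F_\theta$ prevents
$F_\theta(z)$ from reaching zero along a segment in $\Theta_\theta$, so
$\{F_\theta>0\}$ is indeed free of $\theta$.
\item Assumption \ref{erg} records the ergodicity of the setting of
\cite{Ueh25}, where it is quoted from \cite{Mas08}.
\item Assumption 2.7(3) there gives
$\int|\log F_\theta|(1-\vp_n)F_0\,dz\to0$ for each $\theta$. Applied to a
countable dense set of $\theta$, this yields \eqref{phi}, unless all the
$F_\theta$ equal exactly $1$ on a common set of positive measure. In that
exceptional case \eqref{phi} must be read as part of the meaning of a
truncation, in \cite{Ueh25} as well as here. The proof there uses it when the
limiting Hessian in $\lam$ is taken to be $-1/\lam_0$, and without it the
quoted limit theorem \eqref{moment} below can fail. Indeed, if $\vp_n$ is a
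fixed smooth function $\vp\not\equiv1$ which differs from $1$ only on a ball
where $F_\theta\equiv1$, then the estimator of $\lam$ is a weighted jump count
with asymptotic variance
$\lam_0\int\vp^2F_0\,dz/(\int\vp F_0\,dz)^2>\lam_0$.
\item The other conditions of \cite{Ueh25}, such as identifiability and the
balance between $n$ and $h_n$, enter our proof only through Assumption
\ref{erg} and \eqref{moment}.
\end{itemize}
By convexity, $a$, $b$, $\log f_\beta$ and their derivatives up to order four
extend continuously to $\bar\BB$. We use these extensions, so estimators may
lie on the boundary.

\subsection{Quasi-likelihood analysis}

Fix $\rho\in(0,1/2)$ and put $L_n=\{z\in\R^d:|z|\le h^\rho\}$. The threshold
quasi-likelihood function is
$\HH_n(\beta)=\sum_{k=1}^n\eta_n(X_{t_{k-1}},\D_kX;\beta)$, where, with
$\bar z=z-ha(x,\beta)$,
\begin{align*}
\eta_n(x,z;\beta)={}&-\frac12\Big(\log\det S(x,\beta)
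+\frac1hS^{-1}(x,\beta)[\bar z^{\otimes2}]\Big)1_{L_n}(z)\\
&+\log f_\beta(z)\,\vp_n(z)1_{L_n^c}(z)-h\int f_\beta\vp_n\,dy.
\end{align*}
Let $\bes$ maximize $\HH_n$, and put $\ues=R_n^{-1}(\bes-\beta_0)$. From the
theory of Shimizu and Yoshida \cite{ShiYos06} and Ogihara and Yoshida
\cite{OgiYos11} we need only the moment convergence, in the form quoted in
\cite[Section 2.2]{Ueh25} under the assumptions of that paper. With $\Gamma$
positive definite, it reads
\begin{equation}\label{moment}
E[g(\ues)]\to E[g(\hat u)],\qquad \hat u\sim N(0,\Gamma^{-1}),
\end{equation}
for every continuous $g$ of polynomial growth.

\subsection{Main result}

For $x\in\R^d$ and $u$ with $\beta_0+R_nu\in\bar\BB$, define the rescaled
one-step divergence
\[
K_n(x,u)=n\,\KL\big(q_h(x,\cdot\,;\beta_0)\,\big\|\,
q_h(x,\cdot\,;\beta_0+R_nu)\big).
\]

\begin{Thm}\label{onestep}
Under Assumptions \ref{pspace}--\ref{sampling},
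\[
0\le K_n(x,u)\le C(1+|x|+|u|)^C,
\]
and $K_n(x_n,u_n)\to\frac12\II(\bar x)[\bar u^{\otimes2}]$ whenever
$(x_n,u_n)\to(\bar x,\bar u)$.
\end{Thm}

This determines the expected predictive loss of a general estimator.

\begin{Prop}\label{loss}
Let Assumptions \ref{pspace}--\ref{erg} hold. Let $\tilde\beta_n(\bX_n)$ be a
$\bar\BB$-valued estimator such that
$\tilde u_n=R_n^{-1}(\tilde\beta_n-\beta_0)$ is bounded in every $L^\kappa$ and
converges in law to $\tilde u$. Then
\[
E\Big[\Ez\big[l_n(\bZ_n,\beta_0)-l_n(\bZ_n,\tilde\beta_n)\big]\Big]
\to\frac12E\big[\Gamma[\tilde u^{\otimes2}]\big].
\]
\end{Prop}

As in \cite{Ueh25}, set
\begin{align*}
\IC(\bX_n)&=\HH_n(\bes)-\HH_n(\beta_0)+\Ez[l_n(\bZ_n,\beta_0)]-m,\\
\EL(\bX_n)&=\Ez[l_n(\bZ_n,\bes)].
\end{align*}

\begin{Thm}[{\cite[Theorem 2.15]{Ueh25}}]\label{unbiased}
In the setting of \cite{Ueh25}, and more generally whenever Assumptions
\ref{pspace}--\ref{trunc} and \eqref{moment} hold,
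\[
E\big[\IC(\bX_n)-\EL(\bX_n)\big]=o(1).
\]
\end{Thm}

Dropping the terms common to all candidates and multiplying by $-2$ gives the
predictive information criterion $-2\HH_n(\bes)+2(p_\sigma+p_\theta)$ of
\cite{Ueh25}.

\section{Appendix}\label{Appendix}

All the proofs use the following description of one sampling interval, rescaled
to $[0,1]$. Fix $x$ and $\beta=\beta_0+R_nu\in\bar\BB$, and put
$\beta_s=\beta_0+sR_nu$ for $s\in[0,1]$. Under $P_s$, with expectation $E_s$,
let $w$ be a Wiener process on $[0,1]$, and let $\zeta$ be an independent
compound Poisson process on $[0,1]$ with L\'evy density $hf_{\beta_s}$. Denote
its jumps by $z_1,\dots,z_\nu$. We write $E^w$ and $\|\cdot\|_\kappa$ for the
expectation and the $L^\kappa$-norm in $w$ when $\zeta$ is frozen. Let $Y=Y^s$
solve
\begin{equation}\label{Y}
dY_t=\sqrt h\,a(x+\zeta_t+\sqrt hY_t,\beta_s)dt
+b(x+\zeta_t+\sqrt hY_t,\beta_s)dw_t,\qquad Y_0=0,
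\end{equation}
and put $\D^s=\zeta_1+\sqrt hY_1^s$. By Brownian scaling, $x+\D^s$ has density
$q_h(x,\cdot\,;\beta_s)$ under $P_s$. We always take versions that are jointly
measurable in $(s,\zeta,w)$.

Let $\Lambda=\sum_{i\le\nu}(1+|z_i|)$. Conditioning on $\nu$ gives
\begin{equation}\label{jumps}
E_s[\Lambda^\kappa;\nu\ge j]\le C_\kappa h^j,\qquad \kappa\ge0,\ j=1,2.
\end{equation}
The symbol $\varpi$ stands for any bound of the form
$C(1+|x|+|u|+\Lambda)^C$, where $C$ may depend on the moment exponent.

For frozen $\zeta$, equation \eqref{Y} has bounded coefficients that are
measurable in time and Lipschitz in space, and it is uniformly elliptic. The
constants involved do not depend on $n,x,u,s,\zeta$. For such an equation,
Aronson's bounds (see \cite[Theorem 1.2(i)]{MenPesZha21}) state that $Y_1^s$ has
a density $p_s=p_s^\zeta$ with
\begin{equation}\label{aronson}
C^{-1}e^{-C|y|^2}\le p_s(y)\le Ce^{-|y|^2/C},
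\end{equation}
where $C$ depends only on those constants and on $d$.

\subsection{Proof of Theorem \ref{onestep}}

In this subsection, every limit is taken along
$(x,u)=(x_n,u_n)\to(\bar x,\bar u)$ and is uniform in $s$. In particular
$\beta_s\to\beta_0$. Let $\bar b$, $A$, $B$ and $\dot f$ be the values of $b$,
$\p_\beta a[\bar u]$, $\p_\beta b[\bar u]$ and $\p_\beta f_\beta[\bar u]$ at
$(\bar x,\beta_0)$, and put
\[
\bar M=w_1^\top\bar b^{-1}(A+Bw_1)-\Tr(\bar b^{-1}B).
\]
Then $E[\bar M^2]=|\bar b^{-1}A|^2
+\frac12\Tr\big((\bar b^{-1}B+(\bar b^{-1}B)^\top)^2\big)$. Since
$\p_\beta S[\bar u]=B\bar b^\top+\bar bB^\top$, this means that
\begin{equation}\label{info}
\II(\bar x)[\bar u^{\otimes2}]=E[\bar M^2]+\int\frac{\dot f^2}{f_0}dz.
\end{equation}
We begin with two lemmas in which $\zeta$ is frozen.

\begin{Lem}\label{weight}
There are random variables $M_s$, with $\|M_s\|_\kappa\le\varpi$ for all
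$\kappa\ge2$, such that
\begin{equation}\label{ibp}
\sqrt n\,\p_sE^w[g(Y_1^s)]=E^w[g(Y_1^s)M_s],\qquad g\in C_b^1(\R^d).
\end{equation}
If $\zeta=0$, then $Y_1^s\to\bar bw_1$ and $M_s\to\bar M$ in $L^2$.
\end{Lem}

\begin{proof}
Let $D$ be the Malliavin derivative in $w$, and let $\delta$ be its adjoint.
We use two textbook facts. First, the derivatives of the solution of an SDE in
a parameter or in $w$ solve the formally differentiated equations
(\cite[Section 2.8]{Kry80}, \cite[Sections 2.2 and 2.3]{Nua06}). Second,
Meyer's inequality (\cite[Section 1.5]{Nua06}) gives, for $\kappa\ge2$,
\begin{equation}\label{meyer}
\|\delta(U)\|_\kappa\le C_\kappa\sup_{r,t\in[0,1]}
\big(\|U_t\|_\kappa+\|D_rU_t\|_\kappa\big).
\end{equation}

Let $J$ be the derivative of $Y$ in its initial value, and let
$V=\sqrt n\,\p_sY^s$. Denote the columns of $b$ by $b_j$, and evaluate all
coefficients as in \eqref{Y}; the argument $(t)$ indicates the time. Since $a$
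depends only on $\theta$ and $b$ only on $\sigma$,
\begin{align*}
dJ_t&=h\,\p_xa\,J_tdt+\sqrt h\sum_j\p_xb_j\,J_tdw_t^j,&J_0&=I_d,\\
dV_t&=\big(h\,\p_xa\,V_t+\p_\beta a[u]\big)dt
+\sum_j\big(\sqrt h\,\p_xb_j\,V_t+\p_\beta b_j[u]\big)dw_t^j,&V_0&=0.
\end{align*}
The inverse $J^{-1}$ solves a linear equation of the same kind, with
coefficients $-h(\p_xa-\sum_j(\p_xb_j)^2)$ and $-\sqrt h\,\p_xb_j$ acting on
the right. Moreover $D_rY_t=J_tJ_r^{-1}b(r)$ for $r\le t$.

The homogeneous coefficients of these linear equations are bounded by
$C\sqrt h$. The Burkholder and Gronwall inequalities therefore bound $Y_t$,
$J_t^{\pm1}$ and $D_rY_t$ by a constant in $L^\kappa$, and $V_t$ by $\varpi$.
By the chain rule, $D_r$ of any coefficient above, or of $b^{-1}$, has
$L^\kappa$-norm at most $\sqrt h\,\varpi$. Hence $D_r^jJ^{\pm1}$ and $D_r^jV$
solve linear equations on $[r,1]$ with the same homogeneous parts and with
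source terms of size $\sqrt h\,\varpi$. Up to errors of that size, their
initial values are $0$ and $\p_\beta b_j[u](r)$, respectively. The same two
inequalities now show that each of
\[
J_t^{\pm1}-I_d,\quad D_rJ_t^{\pm1},\quad
V_1-\int_0^1\p_\beta a[u]dt-\int_0^1\p_\beta b[u]dw_t,\quad
D_rV_1-\p_\beta b[u](r)
\]
has $L^\kappa$-norm at most $\sqrt h\,\varpi$.

Put $U_t=b(t)^{-1}J_tJ_1^{-1}V_1$ and $M_s=\delta(U)$. Then
$\int_0^1D_tY_1\,U_tdt=V_1$, so duality gives
\[
E^w\big[\p_yg(Y_1)[V_1]\big]=E^w\Big[\int_0^1D_tg(Y_1)\,U_tdt\Big]
=E^w[g(Y_1)M_s],
\]
which is \eqref{ibp}. H\"older's inequality and \eqref{meyer} give
$\|M_s\|_\kappa\le\varpi$.

If $\zeta=0$, the argument $(x+\sqrt hY_t,\beta_s)$ of the coefficients tends to
$(\bar x,\beta_0)$ in every $L^\kappa$. Thus $Y_1\to\bar bw_1$,
$U_t\to\bar U:=\bar b^{-1}(A+Bw_1)$ and $D_rU_t\to\bar b^{-1}B=D_r\bar U$ in
$L^2$, uniformly in $r$ and $t$. By \eqref{meyer},
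$M_s\to\delta(\bar U)=\bar M$.
\end{proof}

\begin{Lem}\label{entropy}
We have $n\,\KL(p_0\,\|\,p_1)\le\frac12\sup_s\|M_s\|_2^2+n^{-1/2}\varpi$.
\end{Lem}

\begin{proof}
Let $\dot p_s$ be a jointly measurable density of the signed measure
$n^{-1/2}E^w[M_s;Y_1^s\in dy]$. By \eqref{ibp}, $\int\dot p_sdy=0$, and we may
take $p_s=p_0+\int_0^s\dot p_rdr$. This version is continuous in $s$, so
\eqref{aronson} holds for all $s$ outside a single null set of $y$. The score
$\xi_s=\dot p_s/p_s$ satisfies $\xi_s(Y_1^s)=n^{-1/2}E^w[M_s|Y_1^s]$. Hence
$\int|\xi_s|^\kappa p_s\le n^{-\kappa/2}\|M_s\|_\kappa^\kappa$.

By \eqref{aronson}, $\int p_r^{1+\ep}p_s^{-\ep}\le C$ for a small fixed
$\ep>0$. H\"older's inequality then gives, for all $r$ and $s$,
\begin{equation}\label{cubic}
\int|\xi_s|^3p_r\le
C\Big(\int|\xi_s|^{3(1+\ep)/\ep}p_s\Big)^{\ep/(1+\ep)}\le n^{-3/2}\varpi.
\end{equation}
This justifies Fubini's theorem in
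\[
\KL(p_0\,\|\,p_1)=-\int_0^1\!\!\int\xi_sp_0\,dy\,ds
=\int_0^1\!\!\int\xi_s(p_s-p_0)\,dy\,ds
=\int_0^1\!\!\int_0^s\!\!\int\xi_s\xi_rp_r\,dy\,dr\,ds.
\]
Now $\xi_s\xi_r\le(\xi_s^2+\xi_r^2)/2$, and by \eqref{cubic},
\[
\int\xi_s^2p_r\,dy=\int\xi_s^2p_s\,dy-\int_r^s\!\!\int\xi_s^2\xi_tp_t\,dy\,dt
\le\int\xi_s^2p_s\,dy+n^{-3/2}\varpi.
\]
Since the triangle $\{0\le r\le s\le1\}$ has area $1/2$, the lemma follows.
\end{proof}

\medskip\noindent\emph{Upper bound.}
The increment is a function of $(\zeta,Y_1)$, and this function does not
involve the parameter. The data-processing inequality and the chain rule for
the divergence therefore give
\begin{equation}\label{upper}
K_n(x,u)\le T\JJ(\beta)+E_0\big[n\,\KL(p_0^\zeta\,\|\,p_1^\zeta)\big],
\qquad
\JJ(\beta)=\lam-\lam_0+\int f_0\log\frac{f_0}{f_\beta}\,dz.
\end{equation}
Here $h\JJ(\beta)$ is the divergence between the two compound Poisson laws.

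Because $\int f_\beta dz=\lam$, the function $\JJ$ and its gradient vanish at
$\beta_0$. Its Hessian $-\int f_0\,\p_\beta^2\log f_\beta\,dz$ is bounded and
continuous, and it equals $\int(\p_\beta f_{\beta_0})^{\otimes2}/f_0\,dz$ at
$\beta_0$. As $\JJ$ does not depend on $\sigma$, we obtain
$T\JJ(\beta)\le C|u|^2$ and $T\JJ(\beta)\to\frac12\int\dot f^2/f_0\,dz$.

By the two lemmas, the integrand in the last term of \eqref{upper} is at most
$\varpi$. With \eqref{jumps}, this proves the polynomial bound on $K_n$. It
also shows that $\{\nu\ge1\}$ contributes $O(h)$ along our sequence. On
$\{\nu=0\}$ the integrand is at most $\frac12E[\bar M^2]+o(1)$. By
\eqref{info}, $\limsup_nK_n(x_n,u_n)\le\frac12\II(\bar x)[\bar u^{\otimes2}]$.

\medskip\noindent\emph{Lower bound.}
Let $g$ be measurable with $\sup|g|\le1/2$. Apply $\log t\le t-1$ to
$t=(1-g(y-x))q_h(x,y;\beta)/q_h(x,y;\beta_0)$, and integrate against
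$q_h(x,y;\beta_0)dy$. Since $\log(1-g)\ge-g-g^2/2-|g|^3$, we get
\begin{equation}\label{dv}
\begin{split}
n^{-1}K_n(x,u)&\ge E_1[g(\D^1)]+E_0\big[\log(1-g(\D^0))\big]\\
&\ge E_1[g(\D^1)]-E_0[g(\D^0)]-\big(\tfrac12+\sup|g|\big)E_0[g(\D^0)^2].
\end{split}
\end{equation}
Fix $\psi\in C_c^\infty(\R^d)$ and $\chi\in C_c^\infty(\R^d\setminus\{0\})$, and
take
\[
g=n^{-1/2}G,\qquad G(z)=\psi(z/\sqrt h)+h^{-1/2}\chi(z).
\]
Then $\sup|g|=O(T^{-1/2})\to0$.

Write
$\NN_s(\phi)=h^{-1/2}\big(\sum_{i\le\nu}\phi(z_i)-h\int\phi f_{\beta_s}dz\big)$.
Under $P_s$ these Poisson integrals are centered and independent of $w$, and
$E_s[\NN_s(\phi_1)\NN_s(\phi_2)]=\int\phi_1\phi_2f_{\beta_s}dz$. The likelihood
ratio
\[
\mathcal E_s=\frac{dP_s}{dP_0}
=e^{-hs(\lam-\lam_0)}\prod_{i\le\nu}\frac{f_{\beta_s}(z_i)}{f_0(z_i)}
\]
satisfies $\sqrt n\,\p_s\log\mathcal E_s=\NN_s(\phi_s)$, where
$\phi_s=\p_\beta\log f_{\beta_s}[u]$. For frozen $\zeta$, differentiate
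$\mathcal E_sE^w[G(\D^s)]$ in $s$ by means of \eqref{ibp}. Integrating over $s$
and $\zeta$ gives
\begin{equation}\label{diff}
\sqrt n\big(E_1[G(\D^1)]-E_0[G(\D^0)]\big)
=\int_0^1E_s\big[G(\D^s)\big(M_s+\NN_s(\phi_s)\big)\big]ds.
\end{equation}
We claim that, in $L^2(P_s)$,
\begin{equation}\label{approx}
M_s=\bar M+o(1),\qquad G(\D^s)=\psi(\bar bw_1)+\NN_s(\chi)+o(1).
\end{equation}
The first relation follows from Lemma \ref{weight} and \eqref{jumps}. For the
second, the compensator in $\NN_s(\chi)$ is $O(\sqrt h)$. Since $\chi$ is
Lipschitz and $|\chi(z)|\le C|z|^2$, we also have
\[
\Big|G(\D^s)-\psi(\bar bw_1)-h^{-1/2}\sum_{i\le\nu}\chi(z_i)\Big|\le C
\begin{cases}
|Y_1^s-\bar bw_1|+\sqrt h\,|Y_1^s|^2,&\nu=0,\\
1+|Y_1^s|,&\nu=1,\\
h^{-1/2}\nu,&\nu\ge2.
\end{cases}
\]
The right-hand side tends to zero in $L^2(P_s)$ by Lemma \ref{weight},
\eqref{jumps} and \eqref{aronson}. This proves \eqref{approx}.

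Inserting \eqref{diff} and \eqref{approx} into \eqref{dv}, and then using
\eqref{info}, we obtain
\begin{align*}
\liminf_nK_n(x_n,u_n)
&\ge E\Big[\psi(\bar bw_1)\bar M-\frac12\psi(\bar bw_1)^2\Big]
+\int\Big(\chi\dot f-\frac12\chi^2f_0\Big)dz\\
&=\frac12\II(\bar x)[\bar u^{\otimes2}]
-\frac12E\big[(\psi(\bar bw_1)-\bar M)^2\big]
-\frac12\int\Big(\chi-\frac{\dot f}{f_0}\Big)^2f_0\,dz.
\end{align*}
The variable $\bar M$ is a square integrable function of $\bar bw_1$, and
$C_c^\infty(\R^d\setminus\{0\})$ is dense in $L^2(f_0dz)$. So the last two terms
can be made arbitrarily small, and Theorem \ref{onestep} is proved. \qed

\subsection{Proof of Proposition \ref{loss}}

By \eqref{aronson},
$C^{-1}e^{-C|y-x|^2/h}\le h^{d/2}q_h(x,y;\beta)\le C$, where the lower bound
comes from the event $\{\nu=0\}$. Hence $l_n(\bZ_n,\beta)$ is integrable.

Let $x_n^*$ be independent of $\bX_n$, with law
$n^{-1}\sum_{k=1}^nP(X_{t_{k-1}}\in\cdot\,)$. By the Markov property, the
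expectation in the proposition equals $E[K_n(x_n^*,\tilde u_n)]$. By Assumption
\ref{erg}, the pair $(x_n^*,\tilde u_n)$ has bounded moments of all orders. It
converges in law to $(x^*,\tilde u)$, where $x^*\sim\pi_0$ is independent of
$\tilde u$. By Skorokhod's representation we may assume that the convergence is
almost sure. Theorem \ref{onestep} then shows that $K_n(x_n^*,\tilde u_n)$ is
uniformly integrable and tends to $\frac12\II(x^*)[\tilde u^{\otimes2}]$. The
mean of this limit is $\frac12E[\Gamma[\tilde u^{\otimes2}]]$. \qed

\subsection{Proof of Theorem \ref{unbiased}}

It remains to expand the explicit function $\HH_n$. Put
$\Gamma_n(\beta)=-R_n\p_\beta^2\HH_n(\beta)R_n$. Estimates like the following
one are standard in quasi-likelihood analysis (cf.\ \cite{OgiYos11}). We include
a proof.

\begin{Lem}\label{hessian}
Under Assumptions \ref{pspace}--\ref{trunc}, $\Gamma_n(\beta_0)\to\Gamma$ in
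$L^2$, and $A_n=\sup_\beta|\p_\beta\Gamma_n(\beta)|$ is bounded in $L^2$.
\end{Lem}

\begin{proof}
Write $\D=\D^0$. For every measurable $g$ of polynomial growth, we have,
uniformly in $x$,
\begin{gather}
E_0[|g(\D)|;\D\notin L_n]=O(h),\label{e1}\\
E_0[\D;\D\in L_n]=ha(x,\beta_0)+o(h),\qquad
E_0[\D^{\otimes2};\D\in L_n]=hS(x,\beta_0)+o(h),\label{e2}\\
E_0[(g\vp_n)(\D);\D\notin L_n]=h\int gf_0\,dz+o(h).\label{e3}
\end{gather}
Indeed, by \eqref{aronson} and $\rho<1/2$, the probability of
$\{\nu=0,\D\notin L_n\}$ is smaller than any power of $h$. Together with
\eqref{jumps}, this gives \eqref{e1}. In \eqref{e2} the event $\{\nu\ge1\}$
contributes $O(h^{1+\rho})$. For $\zeta=0$, the Lipschitz continuity of the
coefficients gives $E^w[Y_1^0]=\sqrt h\,a(x,\beta_0)+O(h)$ and
$\|Y_1^0-b(x,\beta_0)w_1\|_2=O(\sqrt h)$. Hence \eqref{e2} holds.

In \eqref{e3} the event $\{\nu\ne1\}$ contributes $O(h^2)$, and
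$P_0(\nu=1)=\lam_0h+O(h^2)$. Given $\nu=1$, the density of $\D$ is at most
$CF_0*\gamma_h$ by \eqref{aronson}, where $\gamma_h$ is the $N(0,ChI_d)$
density. Now $F_0*\gamma_h\to F_0$ in $L^1$ with any polynomial weight, and
$g_n:=g\vp_n1_{L_n^c}\to g$ in $L^1(F_0dz)$ by \eqref{phi}. So for every
$\tilde g\in C_c^\infty(\R^d)$,
\[
E_0\big[|g_n-\tilde g|(\D)\,\big|\,\nu=1\big]
\le C\int|g-\tilde g|F_0\,dz+o(1),
\]
while $E_0[\tilde g(\D)\,|\,\nu=1]=\int\tilde gF_0\,dz+O(\sqrt h)$. Letting
$\tilde g\to g$ in $L^1(F_0dz)$ proves \eqref{e3}.

Fix $v\in\R^m$, and let primes denote derivatives in $\beta$ in the direction
$v$. Differentiating $\eta_n$ gives
$\Gamma_n(\beta)[v^{\otimes2}]=T^{-1}\sum_{k=1}^nQ_k(\beta)$, where, at
$(x,z)=(X_{t_{k-1}},\D_kX)$,
\begin{align*}
Q_k={}&\Big\{\frac h2(\log\det S)''+\frac12(S^{-1})''[\bar z^{\otimes2}]
+hS^{-1}[a',a']-S^{-1}[a'',\bar z]-2\sqrt h\,(S^{-1})'[a',\bar z]\Big\}
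1_{L_n}(z)\\
&-(\log f_\beta)''(z)\,\vp_n(z)1_{L_n^c}(z)+h\int f_\beta''\vp_n\,dy.
\end{align*}
Let $E^{k-1}$ be the conditional expectation given the path up to $t_{k-1}$.
From \eqref{e1}, \eqref{e2} and $|z|\le1$ on $L_n$, we get, for $j=0,1,2$ and
$\kappa\ge2$,
\begin{equation}\label{Qbound}
\big|E^{k-1}[\p_\beta^jQ_k]\big|+E^{k-1}\big[|\p_\beta^jQ_k|^\kappa\big]
\le C_\kappa h(1+|X_{t_{k-1}}|)^{C_\kappa}.
\end{equation}
At $\beta_0$ we use \eqref{e1}--\eqref{e3}, \eqref{phi} and the identities
\[
(\log\det S)''+\Tr\big((S^{-1})''S\big)=\Tr\big((S^{-1}S')^2\big),\qquad
f''-f(\log f)''=(f')^2/f.
\]
They give
\begin{equation}\label{Qmean}
\big|h^{-1}E^{k-1}[Q_k(\beta_0)]-\II(X_{t_{k-1}})[v^{\otimes2}]\big|
\le o(1)(1+|X_{t_{k-1}}|)^C.
\end{equation}
For the martingale differences $d_k=\p_\beta^jQ_k-E^{k-1}[\p_\beta^jQ_k]$,
Rosenthal's inequality (\cite[Theorem 2.12]{HalHey80}) and \eqref{Qbound} yield
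\[
E\Big[\Big|\sum_kd_k\Big|^\kappa\Big]
\le CE\Big[\Big(\sum_kE^{k-1}[|d_k|^2]\Big)^{\kappa/2}\Big]
+C\sum_kE[|d_k|^\kappa]\le CT^{\kappa/2}.
\]
The case $j=0$, together with \eqref{Qmean} and Assumption \ref{erg}, proves the
first assertion. The cases $j=1,2$, together with \eqref{Qbound}, show that
$E[|\p_\beta^j\Gamma_n(\beta)|^\kappa]$ is bounded in $n$ and $\beta$. For
$\kappa>m$, Sobolev's inequality on the bounded convex domain $\BB$ gives
$A_n^\kappa\le C\int_\BB(|\p_\beta\Gamma_n|^\kappa
+|\p_\beta^2\Gamma_n|^\kappa)d\beta$. This proves the second assertion.
\end{proof}

Taylor's formula at $\bes$ reads
\begin{equation}\label{taylor}
\HH_n(\bes)-\HH_n(\beta_0)=\p_\beta\HH_n(\bes)[\bes-\beta_0]
+\int_0^1s\,\Gamma_n(\beta_0+sR_n\ues)[\ues^{\otimes2}]\,ds.
\end{equation}
Bounding each summand of $\p_\beta\HH_n$ separately shows that the first term
on the right is $O(n/h)=O(n^2)$ in $L^2$. This term vanishes unless
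$\bes\in\p\BB$, in which case $|\ues|\ge\sqrt T/C$. By \eqref{moment} and
Assumption \ref{sampling}, the probability of that event decays faster than any
power of $n$. So the first term tends to zero in $L^1$.

The integral in \eqref{taylor} differs from $\frac12\Gamma[\ues^{\otimes2}]$ by
at most
\[
|\Gamma_n(\beta_0)-\Gamma|\,|\ues|^2+T^{-1/2}A_n|\ues|^3,
\]
which tends to zero in $L^1$ by Lemma \ref{hessian} and \eqref{moment}. Hence
\[
E\big[\HH_n(\bes)-\HH_n(\beta_0)\big]
\to\frac12E\big[\Gamma[\hat u^{\otimes2}]\big]=\frac m2.
\]
By \eqref{moment}, Proposition \ref{loss} applies to $\bes$, and its limit is
also $m/2$. Therefore
\begin{align*}
E\big[\IC(\bX_n)-\EL(\bX_n)\big]
&=E\big[\HH_n(\bes)-\HH_n(\beta_0)\big]
+E\Big[\Ez\big[l_n(\bZ_n,\beta_0)-l_n(\bZ_n,\bes)\big]\Big]-m\\
&\to\frac m2+\frac m2-m=0.
\end{align*}
This proves Theorem \ref{unbiased}. \qed

\end{document}
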